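\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[all,cmtip]{xy}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\uv}{\underline{\bv}}
\newcommand{\uw}{\underline{\bw}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bz}{\mathbf z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\ff}{\mathfrak f}
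\newcommand{\fn}{\mathfrak n}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{Bow varieties and Coulomb branches of affine type $A$:\\
a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nakajima and Takayama that Coulomb
branches of quiver gauge theories of affine type $A$ are Cherkis bow
varieties. It needs no factorization, no normality and no list of local
models, and it treats all flavor parameters at once.
\end{abstract}

\section{Introduction}

This paper has one purpose: to simplify the proof that the Coulomb branch of a
framed quiver gauge theory of affine type $A_{n-1}$ is a Cherkis bow variety
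\cite[Th.~6.18 and \S6.8.2]{NT}. One argument covers all $n\ge1$, all dimension
vectors and all flavor parameters. The isomorphism it produces is the one
in \cite{NT}. See Theorem~\ref{thm:main}.

Let us recall the two spaces. Given $\uv,\uw\in\ZZ_{\ge0}^n$, put
\begin{equation}\label{eq:theory}
  G=\prod_{i\in\ZZ/n}\GL(\bv_i),\qquad
  \bN=\bigoplus_{i\in\ZZ/n}\Hom(\CC^{\bv_i},\CC^{\bv_{i+1}})
  \oplus\Hom(\CC^{\bw_i},\CC^{\bv_i}).
\end{equation}
Braverman, Finkelberg and Nakajima \cite{BFN} define the Coulomb branch of
$(G,\bN)$ as the spectrum of a convolution algebra. Bow varieties were
introduced by Cherkis \cite{Ch} through Nahm's equations. As in
\cite[\S6]{NT}, we take their quiver description as the definition. It consists
of \emph{triangle} and \emph{two-way} parts placed around a circle.

The proof in \cite{NT}, completed by its errata, has four steps. It constructs
factorization isomorphisms for the bow variety. It estimates the fibers of the
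factorization map $\Psi$, using Jordan forms and a result of Kraft and Procesi.
It computes six local models and deduces normality, using a stratification and
a criterion of Crawley-Boevey. Finally it matches the local models with small
Coulomb branches and applies \cite[Th.~5.26]{BFN}. The Jordan quiver and the
flavor deformation each require further discussion. The same method is used for
line bundles in \cite{BFNline}, which also corrects one of the models.
Nakajima \cite[\S5]{Na} explains how the theorem follows from an $S$-duality,
formulated there as a conjecture, between the two kinds of parts.

Our strategy is to keep the flavor parameters as variables until the end. Then
the product $\delta$ of the roots of $G$ and the product $\Delta$ of the weights
of $\bN$ are coprime, even for the Jordan quiver. Hence a flat module over the
base is determined by two localizations. For the bow variety, each of them is
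computed directly, in any dimension.
\begin{itemize}
\item Where $\Delta\ne0$, the framing vectors are cyclic and give a basis of
every vector space. The result is the algebra of the pure gauge theory $(G,0)$.
\item Where $\delta\ne0$, all the endomorphisms can be diagonalized. A Cauchy
determinant then shows that the result is the algebra of the abelian theory
$(T,\bN)$.
\end{itemize}
The Coulomb branch has the same two localizations, and the theorem follows. What
remains is the flatness of $\Psi$, which we prove by counting Borel orbits on
matrices. From \cite{NT} we take only definitions. From \cite{BFN} we take the
formal properties listed in \S\ref{subsec:coulomb}, which are not special to
quivers.

\begin{Remark}
Several ingredients are due to others. Extension across codimension two by
flatness is the principle of \cite{BFM,BFN,NT}, and the comparison of a Coulomb
branch with the pure and abelian theories is in \cite[\S5]{BFN}. The idea of
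using a flavor parameter to make Euler classes coprime comes from Teleman
\cite{Te}, who glues a Coulomb branch from two copies of the pure one. See
\cite{BF,We} for related reconstructions of Coulomb branches. The form of the
estimate \eqref{eq:local} and the way it is summed are those of the errata to
\cite{NT}; we prove it differently, by a conormal count in the style of
Steinberg \cite{St}. Lemma~\ref{lem:theta} is essentially Takayama's \cite{Ta},
and Lemma~\ref{lem:pure} is a case of \cite{BFM}, going back to Bott \cite{Bo}.
We include proofs of both. The normal form in \S\ref{subsec:weights} is
Donaldson's \cite{Do}, and the coordinates come from \cite{FR,NT}. Our
contribution is the computation of the two localizations of the bow variety,
above all Proposition~\ref{prop:roots}, and the observation that they replace
factorization, normality and the local models.
\end{Remark}

In \S\ref{sec:bow} we fix the definition of the bow variety. In
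\S\ref{sec:parts} we study its two kinds of parts and prove flatness. In
\S\ref{sec:coulomb} we compute the localizations and prove the theorem.

\section{Bow varieties}\label{sec:bow}

\subsection{Quiver description}

Take $V_i^p=\CC^{\bv_i}$ for $i\in\ZZ/n$ and $0\le p\le\bw_i$. The data are
endomorphisms $B_i^p$ of $V_i^p$ and linear maps
\[
\xymatrix@C=3em@R=1.2em{
 V_i^0 \ar@<.5ex>[r]^{C_{1,i}} &
 V_i^1 \ar@<.5ex>[l]^{D_{1,i}} \ar@<.5ex>[r] &
 \cdots \ar@<.5ex>[l] \ar@<.5ex>[r]^{C_{\bw_i,i}} &
 V_i^{\bw_i} \ar@<.5ex>[l]^{D_{\bw_i,i}} \ar[rr]^{A_i} \ar[dr]_{b_i} &&
 V_{i+1}^0 \\
 &&&& \CC \ar[ur]_{a_{i+1}} &}
\]
Let $\ff$ be the affine space of parameters $\nu=(\nu_*,\nu_{p,i})$, where
$1\le p\le\bw_i$. Write $B_i=B_i^{\bw_i}$ and $B_i'=B_i^0+\nu_*$. The equations
are
\begin{gather}
  B'_{i+1}A_i-A_iB_i+a_{i+1}b_i=0,\label{eq:triangle}\\
  D_{p,i}C_{p,i}=\nu_{p,i}-B_i^{p-1},\qquad
  C_{p,i}D_{p,i}=\nu_{p,i}-B_i^{p}.\label{eq:twoway}
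\end{gather}
Eliminating the inner $B_i^p$ gives the equations of \cite[\S6.2]{NT}. For each
$i$ we also impose two open conditions.
\begin{description}
\item[(S1)] The only $B_i$-stable subspace of $\Ker A_i\cap\Ker b_i$ is $0$.
\item[(S2)] The only $B'_{i+1}$-stable subspace containing
$\Ima A_i+\Ima a_{i+1}$ is $V_{i+1}^0$.
\end{description}

Let $\tM$ be the scheme of all such data, \emph{with $\nu$ variable}. It is
affine by Lemma~\ref{lem:theta} below. The group $\cG=\prod_{i,p}\GL(V_i^p)$
acts on it, and we put
\[
  \cB=\CC[\tM]^{\cG}.
\]
If $\tM_\nu$ is the fiber over $\nu\in\ff$, the \emph{bow variety} is
$\cM_\nu(\uv,\uw)=\Spec\CC[\tM_\nu]^{\cG}$. Since $\cG$ is reductive, this is
the fiber of $\Spec\cB$ over $\nu$. We shall see that it is reduced, so it makes
no difference whether $\tM_\nu$ is first replaced by its reduced subscheme.

\subsection{Factorization map}

Let $S=\CC[\ff][w_{i,k}\mid i\in\ZZ/n,\ 1\le k\le\bv_i]$, let $K$ be its field
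of fractions, and let $W=\prod_i\mathfrak S_{\bv_i}$ permute the $w_{i,k}$. Then
$\Spec S^W=\AAA^{\uv}\times\ff$, where $\AAA^{\uv}=\prod_i\AAA^{\bv_i}/\mathfrak
S_{\bv_i}$. By \eqref{eq:twoway}, the matrices $B_i^0,\dots,B_i^{\bw_i}$ have a
common characteristic polynomial, which we write as
$Q_i(x)=\prod_k(x-w_{i,k})$. This defines a $\cG$-invariant morphism
\[
  \Psi\colon\tM\to\AAA^{\uv}\times\ff .
\]
For an $S^W$-module $M$ we write $M_S=M\otimes_{S^W}S$. Finally, put
\begin{gather*}
  \delta_{i,k}=\prod_{l\ne k}(w_{i,k}-w_{i,l}),\qquad
  \chi_{i,k,l}=w_{i+1,l}-w_{i,k}+\nu_*,\\
  \delta=\prod_{i,k}\delta_{i,k},\qquad
  \Delta=\prod_{i,k,l}\chi_{i,k,l}\prod_{p,i,k}(w_{i,k}-\nu_{p,i}).
\end{gather*}
Every linear factor of $\Delta$ involves $\nu$, and no factor of $\delta$ does.
Thus $\delta$ and $\Delta$ are coprime.

\section{Constituents of bow varieties}\label{sec:parts}

In the first two subsections we consider a single part. Its ends are $V=\CC^v$
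and $V'=\CC^{v'}$, with endomorphisms $B$ and $B'$. Let $\fn,\fn'$ be the spaces
of strictly upper triangular matrices, and fix diagonal matrices $t,t'$. The
product of the two upper triangular Borel subgroups acts on $\Hom(V,V')$. By
Gaussian elimination it has finitely many orbits, and each orbit contains a
$0$--$1$ matrix with at most one $1$ in each row and column.

\subsection{Triangle part}

Consider a solution of $B'A-AB+ab=0$. Put
\[
  \theta=\det[\,A,\ a,\ B'a,\ \dots,\ B'^{\,v'-v-1}a\,]
  \qquad\text{if $v\le v'$}.
\]
If $v\ge v'$, let $\theta$ be the determinant of the matrix with rows
$A,b,bB,\dots,bB^{v-v'-1}$.

\begin{Lemma}\label{lem:theta}
Conditions \textup{(S1)} and \textup{(S2)} both hold if and only if
$\theta\ne0$.
\end{Lemma}

\begin{proof}
Transposition exchanges the two conditions, so assume $v\le v'$. They clearly
hold if $\theta\neq0$. Conversely, assume them, and suppose $\Ker A\ne0$. If $b$
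vanished on $\Ker A$, the equation would make $\Ker A$ stable under $B$, against
(S1). So there is $x\in\Ker A$ with $b(x)=1$, and $a=ABx\in\Ima A$. Then
$\Ima A$ is a proper $B'$-stable subspace containing $a$, against (S2). Hence
$A$ is injective.

The subspaces $U_j=\Ima A+\langle a,\dots,B'^{\,j-1}a\rangle$ satisfy
$B'U_j\subset U_{j+1}$. If $U_j=U_{j+1}$, then $U_j=V'$ by (S2). Thus
$\dim U_j=v+j$ for $j\le v'-v$, and $\theta\neq0$.
\end{proof}

\begin{Lemma}\label{lem:dimtri}
The solutions $(A,B,B',a,b)$ with $B\in t+\fn$ and $B'\in t'+\fn'$ form a
variety of dimension at most $\frac12(v^2+v'^2+v+v')$.
\end{Lemma}

\begin{proof}
This variety is stable under the Borel subgroups. We bound its part over the
orbit of a $0$--$1$ matrix $A$ as above, of rank $r$. Define
$\rho\colon\fn\oplus\fn'\to\Hom(V,V')$ by $\rho(X,X')=X'A-AX$. For diagonal
$X,X'$, the matrix $X'A-AX$ is supported on the $r$ nonzero entries of $A$. So
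the orbit has dimension at most $\rank\rho+r$.

If $A_{lk}=1$, the $(l,k)$ entry of the equation reads $a_lb_k=t_k-t'_l$. These
$r$ equations involve disjoint pairs of variables, so $(a,b)$ varies in
dimension at most $v+v'-r$. Once $A,a,b$ are fixed, $(B,B')$ lies in a coset of
$\Ker\rho$. The sum of the three bounds is $\dim\fn+\dim\fn'+v+v'$.
\end{proof}

\subsection{Two-way part}

Here $v=v'$ and the equations are $DC=\nu-B$, $CD=\nu-B'$ for a fixed scalar
$\nu$.

\begin{Lemma}\label{lem:dimtwo}
The solutions $(C,D,B,B')$ with $B\in t+\fn$ and $B'\in t'+\fn'$ form a variety
of dimension at most $v^2$.
\end{Lemma}

\begin{proof}
A solution is determined by $(C,D)$. Fix $C$. The difference $E$ of two possible
values of $D$ satisfies $EC\in\fn$ and $CE\in\fn'$. Hence $\tr E(X'C-CX)=0$ for
all upper triangular $X,X'$, that is, $E$ is conormal to the orbit of $C$. So
the part of the variety over each orbit has dimension at most $v^2$.
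\end{proof}

\subsection{Flatness}

\begin{Proposition}\label{prop:flat}
The morphism $\Psi$ is flat. Consequently $\cB$ is flat over $S^W$.
\end{Proposition}

\begin{proof}
For an endomorphism $B$ of $\CC^v$, let $c(B)$ be the dimension of its
centralizer. Filter each generalized eigenspace by the kernels of
$(B-\lambda)^j$, and concatenate these filtrations. We get a partial flag on
whose quotients $B$ acts by scalars. If the quotients have dimensions $d_j$,
then $c(B)=\sum d_j^2$ by the Jordan form. The stabilizer $P$ of the flag
therefore has dimension $\frac12(v^2+c(B))$, and the $P$-orbit of $B$ has
dimension at least $\frac12(v^2-c(B))$. In a basis adapted to the flag, this
orbit lies in a single $t+\fn$.

For a single part, let $\Phi(B,B')$ be the variety of solutions with given
endomorphisms at the ends. Up to isomorphism it depends only on their conjugacy
classes. Letting $B$ and $B'$ run through the orbits just constructed, we obtain
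from Lemmas~\ref{lem:dimtri} and \ref{lem:dimtwo}
\begin{equation}\label{eq:local}
  \dim\Phi(B,B')\le\tfrac12\bigl(c(B)+c(B')\bigr)+
  \begin{cases}
    \frac12(v+v') & \text{for a triangle part},\\
    0 & \text{for a two-way part}.
  \end{cases}
\end{equation}

A fiber of $\Psi$ is a finite union of pieces on which the conjugacy class of
every $B_i^p$ is fixed. Each $V_i^p$ occurs exactly twice as an end of a part.
So, with $|\uv|=\sum\bv_i$, every piece has dimension at most
\[
  \sum_{i,p}\bigl(\bv_i^2-c(B_i^p)\bigr)+\sum_{i,p}c(B_i^p)+|\uv|
  =\dim\cG+|\uv|.
\]

On the other hand, \eqref{eq:triangle} and \eqref{eq:twoway} comprise as many
scalar equations as there are entries in the matrices $A$, $C$, $D$. Hence every
component of $\tM$ has dimension at least $\dim\cG+2|\uv|+\dim\ff$. This is our
bound for the fibers plus the dimension of the base, so equality holds. Thus
$\tM$ is a local complete intersection, in particular Cohen--Macaulay, and all
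nonempty fibers have the expected dimension. The base is smooth, so $\Psi$ is
flat \cite[Th.~23.1]{Ma}. Finally, $\cB$ is a direct summand of the $S^W$-module
$\CC[\tM]$.
\end{proof}

\section{Bow varieties as Coulomb branches}\label{sec:coulomb}

\subsection{Coulomb branches}\label{subsec:coulomb}

Let $(G,\bN)$ be as in \eqref{eq:theory}, with diagonal torus $T\subset G$. The
flavor torus is $F=\CC^\times\times\prod_i(\CC^\times)^{\bw_i}$. Its first
factor scales $\bigoplus\Hom(\CC^{\bv_i},\CC^{\bv_{i+1}})$, and the others act
on the $\CC^{\bw_i}$. We identify $\operatorname{Lie}F$ with $\ff$ and
$H^*_{T\times F}(\mathrm{pt})$ with $S$, so that the weights of $\bN$ are the
linear factors of $\Delta$.

Let $\cO=\CC[[z]]$, let $\Gr_G$ be the affine Grassmannian, and put
\[
  \cR=\{([g],s)\in\Gr_G\times\bN_\cO\mid g^{-1}s\in\bN_\cO\},\qquad
  \cA=H_*^{G_\cO\times F}(\cR).
\]
Let $\iota\colon\cR_T\to\cR$ be the inclusion of the part over
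$\Gr_T=(\Gr_G)^T$. The points of $\Gr_T$ are the coweights
$\lambda=(\lambda_{i,k})$. Write $u^\lambda=\prod u_{i,k}^{\lambda_{i,k}}$ for
the class of such a point, and $r_\lambda$ for the class of the fiber of $\cR_T$
over it. Let $\bz^*$ be the pull-back by the zero section of the vector bundle
over $\Gr_G$ which has fiber $g\bN_\cO$ at $[g]$ and contains $\cR$. We use the
same symbol over $\Gr_T$. We need the following facts from \cite{BFN}.

\begin{description}
\item[(C1)] (\S2, \S3, \S5.) $\cA$ is a commutative algebra, flat over $S^W$,
and $\cA_S=H_*^{T_\cO\times F}(\cR)$. Replacing $F$ by a subtorus amounts to
base change in $\ff$. The fiber $\cM_{C,\nu}$ of $\Spec\cA$ over $\nu$ is the
deformed Coulomb branch, and $\cM_{C,0}=\Spec H_*^{G_\cO}(\cR)$.

\item[(C2)] (\S4(vi).) The $r_\lambda$ form an $S$-basis of
$H_*^{T_\cO\times F}(\cR_T)$, and $\bz^*r_\lambda=e_\lambda u^\lambda$. Here
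$e_\lambda=\prod_\chi\chi^{\max(-\langle\chi,\lambda\rangle,0)}$, the product
being over the weights of $\bN$. Explicitly,
\begin{equation}\label{eq:euler}
  e_\lambda=\prod_{i,k,l}
  \chi_{i,k,l}^{\lambda_{i,k}-\min(\lambda_{i,k},\lambda_{i+1,l})}
  \prod_{p,i,k}(w_{i,k}-\nu_{p,i})^{-\min(\lambda_{i,k},0)}.
\end{equation}

\item[(C3)] (\S5.) The map $\bz^*(\iota_*)^{-1}$ is a $W$-equivariant embedding
of $S$-algebras $\cA_S\to K[u^{\pm1}]$. It is the composite of
$\bz^*\colon\cA_S\to H_*^{T_\cO\times F}(\Gr_G)$ with the corresponding
embedding for $\bN=0$.
\end{description}

From now on we regard $\cA_S$ as a subalgebra of $K[u^{\pm1}]$. For a tuple
$\xi=(\xi_{i,k})$ of units in a $K$-algebra, let $\cP(\xi)$ be the
$S$-subalgebra generated by
\[
  \sum_k\frac{w_{i,k}^r\,\xi_{i,k}}{\delta_{i,k}}\quad(r\ge0)
  \qquad\text{and}\qquad\prod_k\xi_{i,k}^{-1},\qquad i\in\ZZ/n.
\]

\begin{Lemma}\label{lem:pure}
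The image of $H_*^{T_\cO\times F}(\Gr_G)$ in $K[u^{\pm1}]$ is $\cP(u)$.
\end{Lemma}

\begin{proof}
By the K\"unneth formula we may take $G=\GL(v)$ with $v\ge1$. Let $X_d$ be the
variety of chains of lattices $\cO^v=L_0\supset\dots\supset L_d$ with
one-dimensional quotients. It is an iterated $\mathbb P^{v-1}$-bundle. So its
equivariant homology is spanned over $S$ by the classes
$\prod_jc_1(L_{j-1}/L_j)^{r_j}\cap[X_d]$. By the fixed point formula, the map
$L_\bullet\mapsto L_d$ sends such a class to
\[
  \pm\prod_{j=1}^d\ \sum_k\frac{w_k^{r_j}u_k}{\delta_k}.
\]
This map is onto the variety of sublattices of colength $d$ in $\cO^v$, and it
is surjective on equivariant homology. Indeed, the Schubert classes span the
target. A nonzero multiple of each is obtained by taking a dominating component
of the preimage, capping with a power of an equivariant ample class, and pushing
forward. The translates of these varieties by the scalars $z^{-N}$, $N\ge0$,
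exhaust $\Gr_G$, and translation multiplies a class by $(u_1\cdots u_v)^{-N}$.
\end{proof}

\begin{Proposition}\label{prop:coulomb}
$\cA_S[\Delta^{-1}]=\cP(u)[\Delta^{-1}]$ and
$\cA_S[\delta^{-1}]=\bigoplus_\lambda S[\delta^{-1}]\,e_\lambda u^\lambda$.
\end{Proposition}

\begin{proof}
Pave $\Gr_G$ by Iwahori orbits. The orbit through $\lambda$ and the part of
$\cR$ over it both have equivariant homology free of rank one over $S$. On these
modules $\bz^*$ is multiplication by the Euler class $e_\lambda$, which divides
a power of $\Delta$. So $\bz^*$ is an isomorphism after inverting $\Delta$, and
Lemma~\ref{lem:pure} gives the first equality.

Each Iwahori orbit is a representation of $T$ whose weights are roots. So a
point of $\cR\setminus\cR_T$ has stabilizer in $T\times F$ contained in the
kernel of a root. By the localization theorem, $\iota_*$ is an isomorphism after
inverting $\delta$. The second equality follows from (C2).
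\end{proof}

\subsection{Coordinates}\label{subsec:coord}

Put $C_i=C_{\bw_i,i}\cdots C_{1,i}$, which is the identity if $\bw_i=0$. By
\eqref{eq:twoway},
\begin{equation}\label{eq:intertwine}
  C_{p,i}B_i^{p-1}=B_i^pC_{p,i},\qquad D_{p,i}B_i^p=B_i^{p-1}D_{p,i}.
\end{equation}
Let $\pi_{i,k}=\prod_{l\ne k}(B_i-w_{i,l})$ and define
\[
  \eta_{i,k}=b_i\,\pi_{i,k}\,C_i\,a_i\in\cB_S .
\]
The coordinates of \cite[\S6.5]{NT} are $y_{i,k}=\eta_{i,k}$ for $n\ge2$, and
$y_{0,k}=\tr(A_0\pi_{0,k}C_0)$ for $n=1$. In the latter case, multiply
\eqref{eq:triangle} on the right by $\pi_{0,k}C_0$ and take the trace. By
\eqref{eq:intertwine} we get
\begin{equation}\label{eq:jordan}
  \eta_{0,k}=-\nu_*\,y_{0,k}=-\chi_{0,k,k}\,y_{0,k}\qquad(n=1).
\end{equation}
We shall work with $\eta$, which behaves in the same way for all $n$.

\subsection{Away from the weights}\label{subsec:weights}

\begin{Proposition}\label{prop:weights}
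$\cB_S\otimes_SK$ is the Laurent polynomial ring $K[\eta^{\pm1}]$, and
$\cB_S[\Delta^{-1}]=\cP(\eta)[\Delta^{-1}]$.
\end{Proposition}

\begin{proof}
We work over $S[\Delta^{-1}]$. Since
$\det(D_{p,i}C_{p,i})=\prod_k(\nu_{p,i}-w_{i,k})$, every $C_{p,i}$ is
invertible. Use the groups $\GL(V_i^p)$ with $p\ge1$ to make it the identity.
Then \eqref{eq:twoway} says exactly that $B_i^p=B_i$ and
$D_{p,i}=\nu_{p,i}-B_i$.

The linear map $A\mapsto B'_{i+1}A-AB_i$ has determinant
$\prod_{k,l}\chi_{i,k,l}$, a unit. So \eqref{eq:triangle} determines $A_i$ and
imposes nothing else. If a $B_i$-stable subspace lies in $\Ker b_i$, then $A_i$
restricted to it intertwines $B_i$ with $B'_{i+1}$, and hence vanishes.
Therefore (S1) says that $b_i$ is a cyclic covector for $B_i$. Dually, (S2) says
that $a_{i+1}$ is a cyclic vector for $B_{i+1}$.

Use the remaining groups to make $a_i,B_ia_i,\dots,B_i^{\bv_i-1}a_i$ the
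standard basis, where superscripts now denote powers. Then $B_i$ is the
companion matrix of $Q_i$. Put $h_{i,r}=b_i(B_i)^ra_i$. The entries
$h_{i,0},\dots,h_{i,\bv_i-1}$ of $b_i$ are free, except that the Hankel
determinant $H_i=\det(h_{i,r+s})_{0\le r,s<\bv_i}$ must be invertible. These
normalizations exhibit our scheme as the product of $\cG$ with a slice. So
\[
  \cB_S[\Delta^{-1}]=S[\Delta^{-1}][\,h_{i,r},\,H_i^{-1}\mid 0\le r<\bv_i\,],
\]
with algebraically independent $h_{i,r}$. Lagrange interpolation gives
$h_{i,r}=\sum_kw_{i,k}^r\eta_{i,k}/\delta_{i,k}$ for all $r\ge0$. By the
Vandermonde determinant, this change of variables is invertible over $K$, and
$H_i=\pm\prod_k\eta_{i,k}$.
\end{proof}

\subsection{Away from the roots}

For a coweight $\lambda$, put
\begin{equation}\label{eq:m}
  m_\lambda=\eta^\lambda
  \prod_{i,k,l}\chi_{i,k,l}^{-\min(\lambda_{i,k},\lambda_{i+1,l})}
  \prod_{p,i,k}(w_{i,k}-\nu_{p,i})^{-\min(\lambda_{i,k},0)}\in K[\eta^{\pm1}].
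\end{equation}

\begin{Proposition}\label{prop:roots}
$\cB_S[\delta^{-1}]=\bigoplus_\lambda S[\delta^{-1}]\,m_\lambda$.
\end{Proposition}

\begin{proof}
Put $S'=S[\delta^{-1}]$. Let $Y$ be the closed subscheme of
$\tM\times_{\Spec S^W}\Spec S'$ on which each $B_i^p$ is the diagonal matrix
with entries $w_{i,k}$. Let $\cH$ be the diagonal torus of $\cG$. The
eigenvalues are ordered and their differences are units, so
$\tM\times_{\Spec S^W}\Spec S'=\cG\times^{\cH}Y$. Hence
$\cB_S[\delta^{-1}]=\CC[Y]^{\cH}$. Moreover $Y$ is flat over $S'$ by
Proposition~\ref{prop:flat}, so $\CC[Y]$ embeds in $\CC[Y]\otimes_{S'}K$.

On $Y$ the matrices $C_{p,i}$ and $D_{p,i}$ are diagonal, by
\eqref{eq:intertwine}. Call their entries $c_{p,i,k}$ and $d_{p,i,k}$. The
equations become
\begin{equation}\label{eq:diag}
  c_{p,i,k}\,d_{p,i,k}=\nu_{p,i}-w_{i,k},\qquad
  \chi_{i,k,l}\,(A_i)_{lk}=-a_{i+1,l}\,b_{i,k}.
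\end{equation}
For $J\subset\{1,\dots,\bv_i\}$ and $L\subset\{1,\dots,\bv_{i+1}\}$, keep only
the coordinates in $J$ and $L$ of the $i$th triangle. Let
$\theta_i^{J,L}\in\CC[Y]$ be the determinant $\theta$ of this smaller triangle.
For the full index sets we write $\theta_i$.

We use the classical Cauchy--Vandermonde formula. For $r\ge s$, the $r\times r$
matrix whose $l$th row is
\[
  \Bigl(\frac1{x'_l-x_1},\dots,\frac1{x'_l-x_s},\ 1,\ x'_l,\dots,
  x_l'^{\,r-s-1}\Bigr)
\]
has determinant
$\pm\prod_{k<k'}(x_k-x_{k'})\prod_{l<l'}(x'_l-x'_{l'})/\prod_{k,l}(x'_l-x_k)$.
This formula, or its transpose, together with \eqref{eq:diag} gives
\begin{equation}\label{eq:cauchy}
  \theta_i^{J,L}=(\text{a unit of }S')\cdot
  \frac{\prod_{k\in J}b_{i,k}\prod_{l\in L}a_{i+1,l}}
       {\prod_{k\in J,\,l\in L}\chi_{i,k,l}}.
\end{equation}

By Lemma~\ref{lem:theta}, $\CC[Y]$ is obtained from the algebra with relations
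\eqref{eq:diag} by inverting the $\theta_i$. So $\CC[Y]\otimes_{S'}K$ is the
Laurent polynomial ring over $K$ in the $a_{i,k}$, $b_{i,k}$, $c_{p,i,k}$. For
integer exponents $\alpha,\beta,\gamma$, define in this ring
\[
  M(\alpha,\beta,\gamma)=a^\alpha b^\beta c^\gamma
  \prod_{i,k,l}\chi_{i,k,l}^{-\min(\beta_{i,k},\alpha_{i+1,l})}
  \prod_{p,i,k}(w_{i,k}-\nu_{p,i})^{-\min(\gamma_{p,i,k},0)}.
\]

\begin{Claim}
$\CC[Y]=\bigoplus S'\,M(\alpha,\beta,\gamma)$.
\end{Claim}

The right side is a ring, because
$\min(s+s',t+t')\ge\min(s,t)+\min(s',t')$. By \eqref{eq:diag} and
\eqref{eq:cauchy} it contains the entries of $a,b,A,C,D$ and the
$\theta_i^{-1}$, each of which is one of the $M$ up to a unit of $S'$. So it
contains $\CC[Y]$.

Conversely, $M(\alpha,\beta,\gamma)$ is, up to sign, the product of a monomial
in the $c_{p,i,k}$ and $d_{p,i,k}$ with one factor for each triangle. The $i$th
factor depends only on the $\beta_{i,k}$ and $\alpha_{i+1,l}$. Adding $1$ to all
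of these multiplies it by $\theta_i$, up to a unit of $S'$. As $\theta_i$ is
invertible, we may assume that they are nonnegative. Put
$J_j=\{k\mid\beta_{i,k}\ge j\}$ and $L_j=\{l\mid\alpha_{i+1,l}\ge j\}$ for
$j\ge1$. The number of $j$ with $(k,l)\in J_j\times L_j$ is
$\min(\beta_{i,k},\alpha_{i+1,l})$. So by \eqref{eq:cauchy} the $i$th factor is
a unit times $\prod_j\theta_i^{J_j,L_j}$, which lies in $\CC[Y]$. This proves
the claim.

Each $M(\alpha,\beta,\gamma)$ is a weight vector for $\cH$. It is invariant
exactly when
\[
  \alpha_{i,k}=\gamma_{1,i,k}=\dots=\gamma_{\bw_i,i,k}=\beta_{i,k}
  \quad\text{for all $i,k$}.
\]
Call this common value $\lambda_{i,k}$. On $Y$ we have
$\eta_{i,k}=\delta_{i,k}\,a_{i,k}b_{i,k}\prod_pc_{p,i,k}$. Hence the invariant
element is $m_\lambda$, up to a unit of $S'$.
\end{proof}

\subsection{Proof}

Let $\mathsf y_{i,k}$ be the class $r_\lambda$ for the coweight $\lambda$ with
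$\lambda_{i,k}=1$ and all other entries $0$.

\begin{Theorem}\label{thm:main}
Let $n\ge1$ and $\uv,\uw\in\ZZ^n_{\ge0}$ be arbitrary.

\textup{(1)} There is a unique isomorphism of $S^W$-algebras $\cB\to\cA$ whose
base change to $S$ sends $y_{i,k}$ to $\iota_*\mathsf y_{i,k}$.

\textup{(2)} For every $\nu\in\ff$ it specializes to an isomorphism of integral
schemes
\[
  \Xi\colon\cM_{C,\nu}\xrightarrow{\ \cong\ }\cM_\nu(\uv,\uw)
\]
over $\AAA^{\uv}$. This extends the birational isomorphism of
\textup{\cite[\S6.8]{NT}}, which is defined by
$y_{i,k}\mapsto\iota_*\mathsf y_{i,k}$.
\end{Theorem}

\begin{proof}
(1) By Propositions~\ref{prop:flat} and \ref{prop:weights}, $\cB_S$ is a
subalgebra of $K[\eta^{\pm1}]$. By \eqref{eq:euler} and \eqref{eq:jordan}, the
condition on the $y_{i,k}$ is equivalent to
\[
  \eta_{i,k}\longmapsto g_i(w_{i,k})\,u_{i,k},\qquad
  g_i(x)=\varepsilon\prod_l(w_{i+1,l}+\nu_*-x),
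\]
where $\varepsilon=1$ for $n\ge2$ and $\varepsilon=-1$ for $n=1$. This defines a
$W$-equivariant isomorphism $\varphi\colon K[\eta^{\pm1}]\to K[u^{\pm1}]$, and
proves uniqueness. We must show $\varphi(\cB_S)=\cA_S$.

The resultant $\prod_kg_i(w_{i,k})$ divides $\Delta$, so $g_i$ is a unit in
$S[\Delta^{-1}][x]/(Q_i)$. Replacing $u_{i,k}$ by $g_i(w_{i,k})u_{i,k}$
therefore preserves the set of sums $\sum_kf(w_{i,k})u_{i,k}/\delta_{i,k}$ with
$f\in S[\Delta^{-1}][x]$. It also multiplies $\prod_ku_{i,k}$ by a unit. So
Propositions~\ref{prop:coulomb} and \ref{prop:weights} give
\[
  \varphi(\cB_S[\Delta^{-1}])=\cP(u)[\Delta^{-1}]=\cA_S[\Delta^{-1}].
\]
Comparing \eqref{eq:m} with \eqref{eq:euler}, we have
$\varphi(m_\lambda)=\pm e_\lambda u^\lambda$. So
Propositions~\ref{prop:coulomb} and \ref{prop:roots} give
\[
  \varphi(\cB_S[\delta^{-1}])=\cA_S[\delta^{-1}].
\]
Since $\delta$ and $\Delta$ are coprime, the sequence
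$0\to S\to S[\delta^{-1}]\oplus S[\Delta^{-1}]\to K$ is exact. Tensoring it with
a flat $S$-module $M$ shows that $M=M[\delta^{-1}]\cap M[\Delta^{-1}]$ inside
$M\otimes_SK$. Both $\cA_S$ and $\cB_S$ are flat, so $\varphi(\cB_S)=\cA_S$. Now
take $W$-invariants.

(2) The two schemes are the fibers of $\Spec\cA$ and $\Spec\cB$ over $\nu$, so
(1) gives $\Xi$. The specialization of $\cA_S$ at $\nu$ is flat over $\CC[w]$.
It therefore embeds in its localization at $\delta$, which has the specialized
$\iota_*r_\lambda$ as a basis. Every factor of $e_\lambda$ pairs nontrivially
with $\lambda$, so $e_\lambda$ remains nonzero at $\nu$. Hence
$\iota_*r_\lambda\mapsto e_\lambda u^\lambda$ still embeds this algebra in
$\CC(w)[u^{\pm1}]$. It is thus a domain, and its fraction field is generated by
the $w_{i,k}$ and the $\iota_*\mathsf y_{i,k}$. Both remaining assertions follow.
\end{proof}

\begin{Remark}
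For $\uw\ne0$, the flavor group in \cite[\S6.8.2]{NT} has one dimension less
than $F$, since the scalars in $\prod_i(\CC^\times)^{\bw_i}$ act as scalars of
$G$. That family is the restriction of ours to a hyperplane $\nu_{p,i}=0$, so
Theorem~\ref{thm:main}(1) gives the isomorphism of those families by base
change. The normality of $\cM_0(\uv,\uw)$, an input in \cite{NT}, is now a
consequence of the normality of Coulomb branches \cite[\S6]{BFN}. As $\Xi$ is the
same map as in \cite{NT}, the comparisons of Poisson structures and group
actions in \cite[\S6.9]{NT} apply to it unchanged.
\end{Remark}

\end{document}
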